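\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf The Exact Integrability Condition for Mean-Field\\
Backward Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
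\maketitle

\begin{abstract}
Mean-field backward stochastic Volterra integral equations (MF-BSVIEs, for
short) with Lipschitz generators are considered for free terms that need not
lie in any $L^p$, $p>1$. An explicit condition on the laws of the free term is
shown to be necessary and sufficient for all such equations, with prescribed
Lipschitz constants, to have adapted M-solutions. Uniqueness and Lipschitz
stability are proved under the same condition, in any dimension. When the
constants for $Z(t,s)$ and $Z(s,t)$ coincide, the condition contains a factor
$\exp(c(\ln|\psi|)^{1/4})$ which is absent for backward stochastic differential
equations. The exact range of growth in $Z(s,t)$ for which
$L^p(\Omega;L^r(0,T))$ estimates hold is also found.
\end{abstract}

\noindent{\bf Keywords.} Mean-field backward stochastic Volterra integral
equation, adapted M-solution, optimal integrability, duality, Lorentz space.

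\medskip
\noindent{\bf AMS Mathematics subject classification.} 60H20, 60H10, 46E30.

\section{Introduction.}

Fix $T>0$ and a $d$-dimensional Brownian motion $W(\cdot)$ on a complete
probability space $(\Omega,\cF,\PP)$, and write $\{\cF_t\}_{t\ge0}$ for the
augmented filtration it generates. Shi--Wang--Yong \cite{SWY} introduced the
{\it mean-field backward stochastic Volterra integral equation} (MF-BSVIE, for
short)
\begin{equation}\label{swy}
Y(t)=\psi(t)+\int_t^Tg\big(t,s,Y(s),Z(t,s),Z(s,t),\Gamma(t,s)\big)ds
-\int_t^TZ(t,s)dW(s),\qquad t\in[0,T].
\end{equation}
Here $\Gamma(t,s)$ is a function $\theta$ of the triple $(Y(s),Z(t,s),Z(s,t))$
and of an independent copy of it, averaged over the copy. Solutions are
understood as adapted M-solutions, a notion due to Yong \cite{Yong}. The main
well-posedness result, \cite[Theorem 3.2]{SWY}, gives existence, uniqueness and
an $L^q$ estimate when $\psi\in L^q([0,T]\times\Omega)$, $q\ge2$, and $g,\theta$
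are Lipschitz with growth of order $2/q$ in $Z(s,t)$. Its proof also covers
$\psi\in L^p$, $1<p\le2$.

For equations without a mean-field term, the range $1<p<2$ is due to Wang
\cite{Wang}, and Hamaguchi--Taguchi \cite{HT} proved an estimate in
$L^p(\Omega;L^2(0,T))$ for $p\ge2$. Other extensions concern general filtrations
(Popier \cite{Popier}), singular kernels (Wang--Zheng \cite{WZ},
Asadzade--Mahmudov \cite{AM}), and quadratic mean-field generators and particle
systems (Hao--Hu--Wen \cite{HHW}). As far as we know, the existing results for
Lipschitz generators all require a moment of $\psi$ of some order $p>1$.

More is known for backward stochastic differential equations (BSDEs, for short).
Consider a scalar BSDE with terminal value $\xi$ and Lipschitz constant $L$ in
$z$. Hu--Tang \cite{HuTang} showed that
\begin{equation}\label{hutang}
\E\Big[|\xi|\exp\Big(\mu\sqrt{2\ln(1+|\xi|)}\Big)\Big]<\infty
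\end{equation}
guarantees existence if $\mu>L\sqrt T$, and does not if $\mu<L\sqrt T$.
Uniqueness was proved by Buckdahn--Hu--Tang \cite{BHT}, and the critical case
$\mu=L\sqrt T$ by Fan--Hu \cite{FH}. These works use comparison theorems and
changes of measure, which are not available for \eqref{swy}. Systems of BSDEs
with integrable data are treated in \cite{BDHPS} and, in the mean-field case, in
\cite{JLS}, under sublinear growth in $z$.

In this paper we determine how much integrability \eqref{swy} needs. Let $K$,
$L$, $\hL$ be the Lipschitz constants of the drift in $Y(s)$, $Z(t,s)$,
$Z(s,t)$, respectively. Put
\[
\mu(t)=\sqrt{\hL^2t+L^2(T-t)},\qquad \ell(u)=\sqrt{2\ln(1/u)},
\]
and, for $x\ge0$,
\begin{equation}\label{w}
w(t,x)=\begin{cases}
e^{\mu(t)x},&\hL>L,\\[1mm]
\exp\big(L\sqrt T\,x+t\,T^{-1/4}\sqrt{KLx}\,\big),&\hL=L,\\[1mm]
e^{\mu(t)x}+\big(e^{L\sqrt Tx}-1\big)/x,&\hL<L.
\end{cases}
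\end{equation}
Let $\psi^*(t,\cdot)$ be the decreasing rearrangement of $|\psi(t)|$. Our
condition is
\begin{equation}\label{cond}
\|\psi\|_w:=\int_0^T\!\!\int_0^1\psi^*(t,u)\,w(t,\ell(u))\,du\,dt<\infty .
\end{equation}

We obtain the following results. First, \eqref{cond} implies existence,
uniqueness and Lipschitz stability (Theorem \ref{main}). This holds in any
dimension and for general mean-field dependence. Uniqueness is in a class
containing all the $L^p$ classes, $p>1$; among merely integrable solutions it is
false. Second, \eqref{cond} is necessary: if it fails, some free term with the
same laws admits no integrable M-solution for the generator
$K|y|+L|z|+\hL|\hat z|$ (Theorem \ref{nec}). In particular, when $L=\hL$ the
critical condition \eqref{hutang} of the BSDE theory is no longer sufficient.
This is the case that arises under the hypotheses of \cite{SWY}. Finally, for
growth of order $\alpha$ in $Z(s,t)$, an $L^p(\Omega;L^r(0,T))$ estimate holds
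exactly when $\alpha r\le2$, whatever $p\in(1,\infty)$ is (Theorem \ref{high}).
Theorems \ref{main} and \ref{high} together contain the existence, uniqueness
and $L^q$ estimate of \cite[Theorem 3.2]{SWY}.

Our method starts from the duality between linear forward and backward Volterra
equations in \cite{Yong,SWY}. We test the nonlinear equation against the
solution of a nonlinear forward equation with two time parameters, and estimate
its $q$-th moments uniformly in $q$. The passage from these moments to
\eqref{cond} is an extrapolation argument in the spirit of Yano \cite{Yano}.

Section 2 contains the formulation and the study of the forward equation.
Well-posedness is proved in Section 3 and necessity in Section 4. Section 5 deals
with higher integrability.

\section{Preliminary Results.}

We write $\E_t=\E[\,\cdot\,|\cF_t]$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$,
and $\Delta=\{(t,s):0\le t\le s\le T\}$. Vectors and matrices carry the Euclidean
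norm, and $\sgn x=x/|x|$, $\sgn0=0$. Stochastic integrals and conditional
expectations depending on a parameter are taken in jointly measurable versions
\cite{SY}. The letter $C$ denotes a constant which may change from line to line.
It never depends on the time variables or on $q$.

\subsection{Some norms and inequalities.}

For a random vector $\xi$, let $\xi^*(u)=\inf\{y\ge0:\PP(|\xi|>y)\le u\}$. For
$a\ge0$, set
\[
\|\xi\|_{(a)}=\int_0^1\xi^*(u)e^{a\ell(u)}du .
\]
This is a Lorentz norm with a nonincreasing weight, so it satisfies Minkowski's
inequality and Fatou's lemma \cite[Chapter 2]{BS}. From
$qa\ell\le q^2a^2+\ell^2/4$ we get
\begin{equation}\label{ell}
\int_0^1e^{qa\ell(u)}du\le2e^{q^2a^2}.
\end{equation}
Hence $\|\xi\|_1=\|\xi\|_{(0)}\le\|\xi\|_{(a)}\le C_{a,p}\|\xi\|_p$ for every $p>1$.

\begin{lemma}\label{pair}
{\rm(i)} Let $\phi\ge0$ be nondecreasing, and suppose that
$\inf_{q\ge2}\|\eta\|_qe^{x^2/(2q)}\le\phi(x)$ for all $x\ge0$. Then
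$\E(|\xi||\eta|)\le\int_0^1\xi^*(u)\phi(\ell(u))du$.

{\rm(ii)} If $a>0$ and $\|\eta\|_q\le Ae^{qa^2/2}$ for all $q\ge2$, then
$\E(|\xi||\eta|)\le Ae^{a^2}\|\xi\|_{(a)}$.

{\rm(iii)} For $a\ge0$, let $\rho=h(|\xi|)$, where
\[
h(y)=\int_0^1\exp\Big(a\,\ell\big(\PP(|\xi|>y)+v\,\PP(|\xi|=y)\big)\Big)dv .
\]
Then $\E(\rho|\xi|)=\|\xi\|_{(a)}$, and $\|\rho\|_q\le2e^{qa^2}$ for all $q\ge2$.
\end{lemma}

\begin{proof}
(i) If $\PP(B)=u>0$, H\"older's inequality gives
$\E(|\eta|1_B)\le u\|\eta\|_qe^{\ell(u)^2/(2q)}$ for every $q\ge2$. Thus
$\E(|\eta|1_B)\le u\phi(\ell(u))\le\int_0^u\phi(\ell(v))dv$. Take $B=\{|\xi|>y\}$
and integrate over $y>0$.

(ii) Use (i), choosing $q=2+x/a$.

(iii) In the argument of $\ell$, replace $y$ by $|\xi|$ and $v$ by an independent
uniform variable. The resulting variable $U$ is uniform on $(0,1)$, and
$|\xi|=\xi^*(U)$ a.s. Since $\rho=\E[e^{a\ell(U)}\mid|\xi|\,]$, the claims follow
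from Jensen's inequality and \eqref{ell}.
\end{proof}

The first part of the next lemma goes back to Zakai \cite{Zakai}.

\begin{lemma}\label{mart}
Let $U(s)=U(R)+\int_R^sH(r)dW(r)$, $s\in[R,S]$, be an $\R^n$-valued martingale.

{\rm(i)} For $q\ge2$,
\begin{equation}\label{zakai}
\|U(s)\|_q^2\le\|U(R)\|_q^2+(q-1)\int_R^s\|H(r)\|_q^2dr .
\end{equation}

{\rm(ii)} Let $a>0$, $U(R)=0$, and $\|U(S)\|_q\le Ce^{qa^2/2}$ for all $q\ge2$.
Let $\|F\|_{(a)}<\infty$ and $F=\E_RF+\int_R^SZ\,dW$, the integral being a
martingale. If $\langle H,Z\rangle\ge0$, then
$\E\langle U(S),F\rangle=\E\int_R^S\langle H,Z\rangle dr$.
\end{lemma}

\begin{proof}
(i) We may assume that the right side is finite. Then $U$ is an $L^q$ martingale
up to time $s$, by the Burkholder--Davis--Gundy inequality. By the It\^o formula
and H\"older's inequality, $m=\E|U|^q$ satisfies
$m'\le\frac{q(q-1)}2m^{1-2/q}\|H\|_q^2$. Integrate the resulting bound for the
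derivative of $(m+\varepsilon)^{2/q}$, and let $\varepsilon\to0$.

(ii) Let $\tau_k$ be the first time at which $|U|+|\int_R^\cdot Z\,dW|$ reaches
$k$, or $S$ if there is none. Then
$\E\langle U(\tau_k),F\rangle=\E\int_R^{\tau_k}\langle H,Z\rangle dr$. By Doob's
inequality and Lemma \ref{pair}(ii), $|F|\sup_s|U(s)|$ is integrable. Let
$k\to\infty$, using dominated convergence on the left and monotone convergence
on the right.
\end{proof}

\subsection{The equation and its solutions.}

From now on we fix constants
\[
K>0,\qquad L,\hL,M\ge0,\qquad\Lambda:=\max\{L,\hL\}>0 .
\]
For $v=(y,z,\hat z)$ in $\V=\R^n\times\R^{n\times d}\times\R^{n\times d}$, put
$|v|_*=K|y|+L|z|+\hL|\hat z|$. If $L=0$ or $\hL=0$, the corresponding component is
deleted from $\V$. Given a pair $(Y,Z)$, write
\[
V(t,s)=(Y(s),Z(t,s),Z(s,t)),\qquad(t,s)\in\Delta,
\]
and let $[V(t,s)]$ be this random variable regarded as a point of
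$L^1_{\cF_T}(\Omega;\V)$. For an $\cF_T$-measurable free term $\psi(\cdot)$, we
study
\begin{equation}\label{eq}
Y(t)=\psi(t)+\int_t^Tg\big(t,s,V(t,s),[V(t,s)]\big)ds-\int_t^TZ(t,s)dW(s).
\end{equation}

\noindent{\bf(H1)} The map
$g:\Delta\times\Omega\times\V\times L^1_{\cF_T}(\Omega;\V)\to\R^n$ is jointly
measurable, with the progressive $\sigma$-field in $(s,\omega)$. Moreover,
$g(t,s,0,0)=0$ and
\[
|g(t,s,v,\xi)-g(t,s,v',\xi')|\le|v-v'|_*+M\,\E|\xi-\xi'|_* .
\]

The condition $g(t,s,0,0)=0$ is a normalization: in general one moves
$\int_t^Tg(t,s,0,0)ds$ into $\psi(t)$. After this, equation \eqref{swy} with $g$
and $\theta$ having a common Lipschitz constant $L_0$, as in \cite{SWY}, satisfies
(H1) with $K=L=\hL=L_0+L_0^2$ and $M=1$. Generators that are Lipschitz in the law
of $V(t,s)$ for the $1$-Wasserstein distance are covered as well.

Let $\cM$ be the set of pairs $(Y,Z)$, with $Y(\cdot)$ and $Z(t,\cdot)$
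progressively measurable, such that for a.e.\ $t$ the process
$\int_0^\cdot Z(t,s)dW(s)$ is a martingale on $[0,T]$, $Y(t)$ is integrable, and
\begin{equation}\label{M}
Y(t)=\E Y(t)+\int_0^tZ(t,s)dW(s).
\end{equation}
For $R\in[0,T)$ and $a\ge0$, put
\[
\cN_R^a(Y,Z)=\int_R^T\|Y(t)\|_{(a)}dt
+\int_R^T\!\!\int_t^T\Big(L\|Z(t,s)\|_{(a)}+\hL\|Z(s,t)\|_{(a)}\Big)ds\,dt .
\]

\begin{definition}
Let $\cM^1=\{(Y,Z)\in\cM:\cN_0^0(Y,Z)<\infty\}$. A pair in $\cM^1$ that satisfies
\eqref{eq} a.s.\ for a.e.\ $t$ is an {\it adapted M-solution}. Let $\cM^{1+}$ be
the set of $(Y,Z)\in\cM^1$ such that for each $R\in(0,T)$ there is $a>0$ with
$\cN_R^a(Y,Z)<\infty$.
\end{definition}

Thus $\cM^1$ asks only for integrability of the arguments of the generator. For
$p>1$, the space $\cM^p$ of \cite{SWY} consists of the pairs in $\cM$ with
$\E\int_0^T[|Y(t)|^p+(\int_0^T|Z(t,s)|^2ds)^{p/2}]dt<\infty$. Since
$\|\cdot\|_{(a)}\le C_{a,p}\|\cdot\|_{p\wedge2}$, every $\cN_R^a$ is finite on
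$\cM^p$. In particular $\cM^p\subset\cM^{1+}$.

We need the square integrable case for generators satisfying (H1). The argument
is the usual one with exponential weights; compare \cite{SWY}.

\begin{proposition}\label{L2}
Let {\rm(H1)} hold and $\psi\in L^2([0,T]\times\Omega)$. For $(y,z)\in\cM^2$ with
associated triple $v(t,s)$, put $F(t)=\psi(t)+\int_t^Tg(t,s,v(t,s),[v(t,s)])ds$,
and define $\Theta(y,z)=(Y,Z)$ by
\begin{equation}\label{rep}
Y(t)=\E_tF(t),\qquad F(t)=\E F(t)+\int_0^TZ(t,s)dW(s).
\end{equation}
Then $\Theta$ is a contraction for an equivalent norm of $\cM^2$. Its fixed point
is the unique solution of \eqref{eq} in $\cM^2$.
\end{proposition}

\begin{proof}
Clearly $\Theta$ maps $\cM^2$ into itself. Let $(Y,Z)$ be the difference of two
images, and $f$ the difference of the drifts. It\^o's formula for
$s\mapsto e^{\beta s}|\E_s\int_s^Tf(t,r)dr|^2$ gives
\[
e^{\beta t}\E|Y(t)|^2+\E\int_t^Te^{\beta s}|Z(t,s)|^2ds
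\le\frac1\beta\,\E\int_t^Te^{\beta s}|f(t,s)|^2ds .
\]
Also $\E\int_0^t|Z(t,s)|^2ds\le\E|Y(t)|^2$. Hence, on differences, $\Theta$
multiplies the squared norm
$\E\int_0^Te^{\beta t}|Y(t)|^2dt+\E\int_0^T\!\int_0^Te^{\beta(t\vee s)}|Z(t,s)|^2dsdt$
by at most $C/\beta$. Take $\beta$ large.
\end{proof}

\subsection{A mean-field forward equation.}

For $q\ge2$ and $t\in[0,T]$, let
\[
G_q(t)=\begin{cases}
e^{q\hL^2t/2},&\hL>L,\\
e^{qL^2t/2+Lt\sqrt{Kq}},&\hL=L,\\
e^{q\hL^2t/2}+q^{-1}e^{qL^2t/2},&\hL<L.
\end{cases}
\]
The three cases in \eqref{w} come from the following inequality of Gronwall type.

\begin{lemma}\label{gron}
Let $q\ge2$, and let $y\ge0$ be bounded and measurable on $[0,T]$. Suppose
$y\le1+\cT y$, where
\[
\cT y(t)=K\int_0^te^{qL^2(t-r)/2}y(r)dr+\Big(q\hL^2\int_0^ty(r)^2dr\Big)^{1/2}.
\]
Then $y\le CG_q$, with $C$ depending only on $K,L,\hL,T$.
\end{lemma}

\begin{proof}
The operator $\cT$ is order preserving, positively homogeneous and subadditive.
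Replacing $y$ by $1+\cT y$, we may assume that $y$ is continuous. If $\bar y\ge0$
is continuous and $\bar y>1+\cT\bar y$, then $y<\bar y$, as one sees by
considering the first time at which they meet. We construct such a $\bar y$.

Put $\alpha=qL^2/2$, $\beta=q\hL^2/2$, and $h_\gamma(t)=4e^{\gamma t}-2$ for
$\gamma\ge0$. Since $h_\gamma\ge2$ and $h_\gamma'=\gamma(h_\gamma+2)$, we have
$(h_\gamma-1)h_\gamma'\ge\gamma h_\gamma^2$ and $h_\gamma'\ge\gamma h_\gamma$. Hence
\begin{equation}\label{h}
\Big(2\gamma\int_0^th_\gamma^2dr\Big)^{1/2}<h_\gamma(t)-1,\qquad
\int_0^te^{\alpha(t-r)}h_\gamma(r)dr\le\frac{h_\gamma(t)}{\gamma-\alpha}
\quad\text{if }\gamma>\alpha .
\end{equation}

Let $\hL\ge L$. For $\theta>0$, take
$\gamma=\max\{\beta(1+\theta)^2,\ \alpha+K+K/\theta\}$ and
$\bar y=(1+\theta)h_\gamma$. By \eqref{h},
\[
1+\cT\bar y<1+\theta h_\gamma+(h_\gamma-1)=\bar y .
\]
If $\hL>L$, the choice $\theta=K/(\beta-\alpha)$ gives $\gamma\le\beta+C$. If
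$\hL=L$, the choice $\theta=\sqrt{K/(2\beta)}$ gives $\gamma=\beta+L\sqrt{Kq}+K$.
In both cases $\theta\le C$, so $\bar y\le CG_q$.

Let $\hL<L$, and put
\[
k=\frac{\hL}L,\qquad\gamma=\alpha+\frac{2K}{1-k},\qquad
c=\frac{8K}{(1-k)(\alpha-\beta)},\qquad\bar y(t)=h_\beta(t)+ce^{\gamma t}.
\]
By \eqref{h} and direct integration,
\[
1+\cT h_\beta<h_\beta+\frac{4K}{\alpha-\beta}e^{\alpha t}
\le h_\beta+\frac{1-k}2ce^{\gamma t},\qquad
\cT(ce^{\gamma\cdot})\le\Big(\frac{1-k}2+k\Big)ce^{\gamma t}.
\]
Thus $1+\cT\bar y<\bar y$. Since $c\le C/q$, we again have $\bar y\le CG_q$.
\end{proof}

\begin{lemma}\label{G}
For $q\ge2$, $0\le R\le t\le T$ and $x\ge0$,
\begin{gather}
G_q(t)\le Ce^{q\Lambda^2t},\qquad
e^{q\Lambda^2R/4}G_q(t-R)\le C_RG_q(t),\label{G1}\\
\inf_{q\ge2}G_q(t)\exp\Big(\frac{qL^2(T-t)}2+\frac{x^2}{2q}\Big)\le Cw(t,x)
\qquad(0<t<T).\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $2L\sqrt{Kq}\le qL^2+K$. The second is clear if
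$R=0$ or $\hL\ge L$. Otherwise it follows from
$G_q(t-R)\le2e^{qL^2(t-R)/2}\le2qe^{-qL^2R/2}G_q(t)$.

For \eqref{G2} with $\hL\ge L$, take $q=2+x/\mu(t)$. If $\hL<L$, put
$\mu_0=L\sqrt T$ and $\varepsilon=\mu_0-\mu(t)\in[0,\mu_0]$, and take
$q=2+x/\mu_0$. The expression in \eqref{G2} is then at most
\[
C\exp\Big(\mu(t)x+\frac{\varepsilon^2x}{2\mu_0}\Big)+C\frac{e^{\mu_0x}}{1+x}.
\]
The second term is at most $Cw(t,x)$. If $\varepsilon^2x\le1$, the first is at
most $Ce^{\mu(t)x}$. If $\varepsilon^2x>1$, it is at most
$Ce^{\mu_0x-\varepsilon x/2}\le Ce^{\mu_0x-\sqrt x/2}\le Ce^{\mu_0x}/(1+x)$.
\end{proof}

Now fix $0\le R<S\le T$ and $(Y,Z)\in\cM$. Let $\rho_0(\cdot)$ and $\rho(t,\cdot)$
be nonnegative progressively measurable processes such that, for some $b\ge0$,
\begin{equation}\label{rho}
\|\rho_0(t)\|_q,\ \|\rho(t,s)\|_q\le2e^{bq},\qquad q\ge2,\quad t,s\in[R,S].
\end{equation}
Consider the following equation for an $\R^n$-valued field $X$:
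\begin{equation}\label{X}
X(t,s)=\kappa(t)\sgn Y(t)+\int_R^s\lambda(t,r)\sgn Z(t,r)\,dW(r),
\qquad R\le t\le s\le S,
\end{equation}
where
\begin{equation}\label{kl}
\begin{aligned}
\kappa(t)&=\rho_0(t)+K\int_R^t\big(|X(r,t)|+M\E|X(r,t)|\big)dr,\\
\lambda(t,r)&=\begin{cases}
\hL\big(\rho(t,r)+\E_r|X(r,t)|+M\E|X(r,t)|\big),&r<t,\\
L\big(\rho(t,r)+|X(t,r)|+M\E|X(t,r)|\big),&r\ge t.
\end{cases}
\end{aligned}
\end{equation}
Note that $X(t,\cdot)$ is a martingale on $[t,S]$.

\begin{proposition}\label{fwd}
Equation \eqref{X}--\eqref{kl} has a solution such that
\begin{equation}\label{mom}
\|X(t,s)\|_q\le Ce^{bq}\,G_q(t-R)\,e^{qL^2(s-t)/2},\qquad q\ge2,
\end{equation}
where $C$ depends only on $K,L,\hL,M,T$.
\end{proposition}

\begin{proof}
By a shift of time we write the proof for $R=0$.

{\it Step 1. Existence.} Fix $q\ge2$. On measurable fields with $X(t,s)$
$\cF_s$-measurable, use the norm $\sup_{t\le s}e^{-\beta(t+s)}\|X(t,s)\|_q$. By
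\eqref{zakai}, the right side of \eqref{X} is Lipschitz in $X$ with constant
$C(\beta^{-1}+\sqrt{q/\beta})$. For large $\beta$ it has a unique fixed point.
Uniqueness for $q=2$ shows that this fixed point does not depend on $q$. The case
$q=2$ also gives $\|X(t,s)\|_2\le Ce^{2b}$.

The system is positively homogeneous in $(X,\rho_0,\rho)$. For the rest of the
proof, fix $q$ and divide these three by $2e^{bq}$. Then $\rho_0$ and $\rho$ have
$L^q$ norms at most $1$, and $1+M\E|X(t,s)|\le c_0$, where $c_0$ depends only on
$K,L,\hL,M,T$. Put $x(t)=\|X(t,t)\|_q$.

{\it Step 2. Estimates off the diagonal.} We claim that
\begin{align}
\|X(t,s)\|_q&\le(x(t)+4c_0)\,e^{qL^2(s-t)/2},\label{off1}\\
\big\|\E_t|X(t,s)|\big\|_q&\le(x(t)+c_0)\,e^{L^2(s-t)}.\label{off2}
\end{align}
Define $u(s)\ge c_0$ by $u(s)^2=(x(t)+c_0)^2+qL^2\int_t^s(\|X(t,r)\|_q+c_0)^2dr$.
By \eqref{zakai}, $\|X(t,s)\|_q\le u(s)$. Therefore
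\[
2uu'\le qL^2(u+c_0)^2\le qL^2u(u+3c_0),
\]
and Gronwall's inequality for $u+3c_0$ gives \eqref{off1}. Next, the conditional
It\^o isometry shows that $m(s)=\|\E_t|X(t,s)|^2\|_{q/2}$ satisfies
$m(s)\le x(t)^2+2L^2\int_t^s(m(r)+c_0^2)dr$. This gives \eqref{off2}. It is
essential that the exponent in \eqref{off2} does not contain $q$.

{\it Step 3. The diagonal.} By \eqref{X} and \eqref{zakai},
$x(t)\le\|\kappa(t)\|_q+(q\int_0^t\|\lambda(t,r)\|_q^2dr)^{1/2}$. By Step 2,
\begin{align*}
\|\kappa(t)\|_q&\le1+KTc_0+K\int_0^t(x(r)+4c_0)e^{qL^2(t-r)/2}dr,\\
\|\lambda(t,r)\|_q&\le\hL\,(x(r)+4c_0)e^{L^2(t-r)},\qquad r<t.
\end{align*}
Hence $y(t)=e^{-L^2t}(x(t)+4c_0)/(1+KTc_0+4c_0)$ satisfies $y\le1+\cT y$. Lemma
\ref{gron} and \eqref{off1} now give \eqref{mom}.
\end{proof}

\section{Well-posedness of MF-BSVIEs.}

\subsection{A duality inequality.}

The coefficients \eqref{kl} are chosen so that they cancel the Lipschitz bound of
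the generator.

\begin{proposition}\label{dual}
Let $0\le R<S\le T$, and let $(Y,Z)\in\cM$ satisfy
\[
Y(t)=\psi(t)+\int_t^Sf(t,s)ds-\int_t^SZ(t,s)dW(s),\qquad\text{a.e. }t\in[R,S],
\]
where $f(t,\cdot)$ is progressively measurable and
\begin{equation}\label{f}
|f(t,s)|\le|V(t,s)|_*+M\E|V(t,s)|_* .
\end{equation}
Let \eqref{rho} hold, and let $X$ be given by Proposition \ref{fwd}. Suppose that
$\cN_R^a(Y,Z)$ and $\int_R^S\|\psi(t)\|_{(a)}dt$ are finite for some $a>0$ with
$a^2/2\ge b+\Lambda^2(S-R)$. Then
\begin{multline}\label{dualineq}
\E\int_R^S\rho_0(t)|Y(t)|dt
+\E\int_R^S\!\!\int_t^S\Big(L\rho(t,s)|Z(t,s)|+\hL\rho(s,t)|Z(s,t)|\Big)ds\,dt\\
\le\E\int_R^S|X(t,S)||\psi(t)|dt .
\end{multline}
\end{proposition}

\begin{proof}
By \eqref{mom} and \eqref{G1}, the $L^q$ norms of $X(t,s)$ and $\kappa(t)$ are at
most $Ce^{qa^2/2}$. Hence the same holds for the stochastic integral in
\eqref{X}. For a.e.\ $t$, the variable $F(t)=\psi(t)+\int_t^Sf(t,s)ds$ has finite
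norm $\|\cdot\|_{(a)}$, and
\[
\E_tF(t)=Y(t),\qquad F(t)=\E_RF(t)+\int_R^SZ(t,s)dW(s).
\]
Lemma \ref{mart}(ii) therefore gives
\[
\E\langle X(t,S),F(t)\rangle=\E\big(\kappa(t)|Y(t)|\big)+\E\int_R^S\lambda(t,s)|Z(t,s)|ds .
\]
By Lemma \ref{pair}(ii) we may use Fubini's theorem on the left side. Since
$X(t,\cdot)$ is a martingale,
$\E\langle X(t,S),f(t,s)\rangle=\E\langle X(t,s),f(t,s)\rangle$. Integrating in
$t$ and using \eqref{f}, we obtain
\begin{equation}\label{cancel}
\E\int_R^S\kappa|Y|dt+\E\int_R^S\!\!\int_R^S\lambda|Z|\,ds\,dt
\le\E\int_R^S|X(t,S)||\psi(t)|dt+I,
\end{equation}
where
\[
I=\E\int_R^S\!\!\int_t^S\big(|X(t,s)|+M\E|X(t,s)|\big)
\big(K|Y(s)|+L|Z(t,s)|+\hL|Z(s,t)|\big)ds\,dt .
\]
Lemma \ref{pair}(ii) shows that $I<\infty$. As $Z(s,t)$ is $\cF_t$-measurable, we
may replace $|X(t,s)|$ by $\E_t|X(t,s)|$ in the term containing it. Exchange $t$
and $s$ in that term and in the term containing $Y(s)$. By \eqref{kl}, the left
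side of \eqref{cancel} is then seen to equal $I$ plus the left side of
\eqref{dualineq}. Subtracting $I$ completes the proof.
\end{proof}

\subsection{Existence, uniqueness and stability.}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let {\rm(H1)} hold and $\|\psi\|_w<\infty$. Then \eqref{eq} has a unique adapted
M-solution $(Y,Z)$ in $\cM^{1+}$. Let $(\bar Y,\bar Z)\in\cM^{1+}$ solve the
equation with data $(\bar\psi,\bar g)$, where $\bar g$ satisfies {\rm(H1)}. Then
for $R\in[0,T)$ and $a=\Lambda\sqrt R/2$,
\begin{equation}\label{stab}
\cN_R^{a}(Y-\bar Y,Z-\bar Z)\le C_R\Big\|\psi-\bar\psi
+\int_\cdot^T(g-\bar g)\big(\cdot,s,\bar V(\cdot,s),[\bar V(\cdot,s)]\big)ds\Big\|_w,
\end{equation}
where $C_R$ depends only on $R,K,L,\hL,M,T$. In particular,
\[
\E\int_0^T|Y(t)|dt+\E\int_0^T\!\!\int_t^T\big(L|Z(t,s)|+\hL|Z(s,t)|\big)ds\,dt
\le C\|\psi\|_w .
\]
\end{theorem}

\begin{proof}
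{\it Step 1. The estimate for $\bar g=g$ and square integrable data.} In this
step $(Y,Z)$ denotes the difference of two solutions in $\cM^2$, and $\psi$ the
difference of their free terms. The difference of the drifts satisfies \eqref{f}.
Let $a=\Lambda\sqrt R/2$. Let $\rho_0(t)$ and $\rho(t,s)$ be the variables that
Lemma \ref{pair}(iii) associates with $Y(t)$ and $Z(t,s)$. Their explicit formula
gives the required measurability, and \eqref{rho} holds with $b=\Lambda^2R/4$.

By square integrability, the finiteness assumptions of Proposition \ref{dual}
hold with arbitrarily large exponents. We apply it with $S=T$. The left side of
\eqref{dualineq} is $\cN_R^a(Y,Z)$. By \eqref{mom} and \eqref{G1},
\[
\|X(t,T)\|_q\le C_RG_q(t)e^{qL^2(T-t)/2},\qquad q\ge2 .
\]
Thus \eqref{G2} and Lemma \ref{pair}(i) give
$\E(|X(t,T)||\psi(t)|)\le C_R\int_0^1\psi^*(t,u)w(t,\ell(u))du$. Hence
$\cN_R^a(Y,Z)\le C_R\|\psi\|_w$.

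\medskip
{\it Step 2. Existence.} Put $\psi_k=\psi1_{\{|\psi|\le k\}}$. Since
$(\psi-\psi_k)^*=\psi^*1_{\{\psi^*>k\}}$, dominated convergence gives
$\|\psi-\psi_k\|_w\to0$. Also $\|\psi_j-\psi_k\|_w\le\|\psi-\psi_k\|_w$ for
$j\ge k$. Let $(Y_k,Z_k)\in\cM^2$ be the solution with free term $\psi_k$, and put
\[
F_k(t)=\psi_k(t)+\int_t^Tg(t,s,V_k(t,s),[V_k(t,s)])ds .
\]
By Step 1 with $R=0$, $F_k$ converges in $L^1([0,T]\times\Omega)$ to some $F$.
Define $(Y,Z)\in\cM$ by \eqref{rep}, using the representation of integrable
Brownian martingales.

Along a subsequence, $F_k(t)\to F(t)$ in $L^1(\Omega)$ for a.e.\ $t$. For such
$t$, Doob's inequality shows that the continuous martingales $\E_s(F_k(t)-F(t))$
tend to zero in probability, uniformly in $s$. So do their quadratic variations
$\int_0^T|Z_k(t,s)-Z(t,s)|^2ds$. Thus $(Y_k,Z_k)\to(Y,Z)$ almost everywhere along
a further subsequence. Step 1 and Fatou's lemma give
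\[
\cN_R^{\Lambda\sqrt R/2}(Y-Y_k,Z-Z_k)\le C_R\|\psi-\psi_k\|_w,\qquad R\in[0,T).
\]
Hence $(Y,Z)\in\cM^{1+}$. The case $R=0$ allows us to pass to the limit in the
definition of $F_k$, so $(Y,Z)$ solves \eqref{eq}. Since $w(t,\cdot)$ is
nondecreasing, $\|\cdot\|_w$ is a norm, and the estimate of Step 1 passes to the
solutions so constructed.

\medskip
{\it Step 3. Uniqueness.} Let $(Y,Z)$ now be the difference of two solutions in
$\cM^{1+}$, and let $f$ be the difference of the drifts. Fix $\delta\in(0,T)$ and
$a>0$ with $\cN_\delta^a(Y,Z)<\infty$, and put $h=a^2/(2\Lambda^2)$. For
$S\in[\delta,T]$, consider the statement
\begin{equation}\label{ind}
Y=0\ \text{ a.e.\ on }[S,T],\qquad Z=0\ \text{ a.e.\ on }[\delta,T]\times[S,T].
\end{equation}
It is trivial for $S=T$. Assume it for some $S>\delta$. We prove it with $S$
replaced by $R=\max\{\delta,S-h\}$.

By \eqref{M}, $Z(s,t)=0$ for $s>S$ and $t<s$. Hence $f(t,s)=0$ for $t\ge\delta$
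and $s>S$, and
\begin{equation}\label{short}
Y(t)=\int_t^Sf(t,s)ds-\int_t^SZ(t,s)dW(s),\qquad\text{a.e. }t\in[\delta,S].
\end{equation}
Proposition \ref{dual}, with $\rho_0=\rho=1$, $b=0$ and $\psi=0$, shows that $Y=0$
on $[R,S]$, and that $|V(t,s)|_*=0$ for $R\le t\le s\le S$. By \eqref{short} and
\eqref{M}, $Z(t,\cdot)=0$ for a.e.\ $t\in[R,S]$.

It remains to treat $t\in[\delta,R]$ and $s\in[R,S]$. There we now have
$|f(t,s)|\le L(|Z(t,s)|+M\E|Z(t,s)|)$. For a.e.\ such $t$, the variable
$F=\int_R^Sf(t,s)ds$ satisfies $\|F\|_{(a)}<\infty$, and \eqref{short} gives
$F=\E_RF+\int_R^SZ(t,s)dW(s)$. If $L=0$, then $F=0$ and we are done. If $L>0$, let
$U$ solve the Lipschitz equation
\[
U(s)=\int_R^sL\big(1+|U(r)|+M\E|U(r)|\big)\sgn Z(t,r)\,dW(r).
\]
The proof of \eqref{off1} gives $\|U(s)\|_q\le Ce^{qL^2h/2}\le Ce^{qa^2/2}$. By
Lemmas \ref{mart}(ii) and \ref{pair}(ii),
\begin{align*}
L\,\E\int_R^S\big(1+|U|+M\E|U|\big)|Z(t,s)|ds
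&=\E\int_R^S\langle U(s),f(t,s)\rangle ds\\
&\le L\,\E\int_R^S\big(|U|+M\E|U|\big)|Z(t,s)|ds<\infty .
\end{align*}
Hence $Z(t,\cdot)=0$ on $[R,S]$. After finitely many steps, \eqref{ind} holds for
$S=\delta$. Since $\delta$ is arbitrary, $(Y,Z)=0$.

\medskip
{\it Step 4. Stability.} We may assume that the right side of \eqref{stab} is
finite. The pair $(\bar Y,\bar Z)$ solves the equation with generator $g$ and free
term $\bar\psi+\int_\cdot^T(\bar g-g)(\cdot,s,\bar V,[\bar V])ds$, whose norm
$\|\cdot\|_w$ is finite. By Step 3, it is the solution constructed in Step 2 for
these data. This gives \eqref{stab}. The last estimate of the theorem is the case
$(\bar\psi,\bar g)=(0,g)$, $R=0$.
\end{proof}

Let us make two comments. First, $w$ does not depend on $M$, $n$ or $d$. So the
mean-field interaction and the dimension cost no integrability. Second,
$\cM^{1+}$ cannot be replaced by $\cM^1$ in the uniqueness statement, as the
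following example shows.

\begin{example}
Let $n=d=1$, $L>0$, $g=Lz$ and $\psi=0$. For $t<T$, put
\[
\theta(t)=\frac1{T-t},\qquad
H(t)=\exp\Big(\int_0^t\theta\,dW-\frac12\int_0^t\theta^2ds\Big),\qquad
Y(t)=\Big(1-\frac tT\Big)^LH(t).
\]
Let $Z(t,s)=\theta(s)Y(s)$ for $s\ge t$, and $Z(t,s)=(1-t/T)^L\theta(s)H(s)$ for
$s<t$. Then \eqref{M} holds, and $dY=-L\theta Ydt+\theta YdW$. Since $\E Y(t)\to0$
as $t\to T$ and $\E\int_0^T\theta Ydt=1/L$, the martingale $\int_0^t\theta YdW$
converges in $L^1$ as $t\to T$. Also
$\E\int_0^t|Z(t,s)|ds=(1-t/T)^L\ln\frac T{T-t}$ is bounded. Thus $(Y,Z)$ is a
nonzero solution in $\cM^1$.
\end{example}

\section{Necessity of the Integrability Condition.}

In this section we use the generator
\begin{equation}\label{ext}
g(y,z,\hat z)=K|y|+L|z|+\hL|\hat z|,
\end{equation}
which satisfies (H1) for every $M\ge0$. We write the argument for $n=d=1$. In
general one puts \eqref{ext}, evaluated at $(y_1,z_{11},\hat z_{11})$, and the
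free term in the first coordinate, and replaces $W$ by $W_1$ in the test
processes below. Let
\[
\cE(t,s)=\exp\Big(L(W(s)-W(t))-\frac{L^2}2(s-t)\Big).
\]

\begin{lemma}\label{low}
Let $\psi\ge0$, and let $(Y,Z)\in\cM^1$ solve \eqref{eq} with generator
\eqref{ext}. Let $\tau\le T$ be a stopping time, $X$ a continuous adapted process,
and $B=1+\int_0^\cdot\sigma\,dW$. Suppose that for $t<\tau$,
\begin{equation}\label{sub}
B(t)\ge0,\qquad|\sigma(t)|\le\hL X(t),\qquad
0\le X(t)\le B(t)+K\int_0^tX(r)\cE(r,t)dr .
\end{equation}
Then $\E\int_0^\tau X(t)\cE(t,T)\psi(t)dt\le\E\int_0^TY(t)dt<\infty$.
\end{lemma}

\begin{proof}
Conditioning \eqref{eq} on $\cF_t$ gives $Y(t)\ge\E_t\psi(t)\ge0$. For a.e.\ $t$,
consider the nonnegative process
\[
\eta(u)=\E_u\Big[\psi(t)+\int_u^T\big(KY(s)+L|Z(t,s)|\big)ds\Big],\qquad u\in[t,T].
\]
Since $\int_t^T|Z(s,t)|ds$ is $\cF_t$-measurable, \eqref{eq} gives
\[
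\eta(t)=Y(t)-\hL\int_t^T|Z(s,t)|ds,\qquad
d\eta(u)=-\big(KY(u)+L|Z(t,u)|\big)du+Z(t,u)dW(u).
\]
By It\^o's formula, $\cE(t,u)\eta(u)+K\int_t^u\cE(t,s)Y(s)ds$ is a nonnegative
local supermartingale, hence a supermartingale. Therefore
\begin{equation}\label{super}
Y(t)\ge\E_t\Big[\cE(t,T)\psi(t)+K\int_t^T\cE(t,s)Y(s)ds\Big]+\hL\int_t^T|Z(s,t)|ds .
\end{equation}

Put $\tau_k=\tau\wedge\inf\{t:X(t)+B(t)\ge k\}$, $X_k=X1_{[0,\tau_k)}$ and
$B_k=B(\cdot\wedge\tau_k)$. These processes are bounded and satisfy \eqref{sub} on
all of $[0,T]$, with $\sigma1_{[0,\tau_k)}$ in place of $\sigma$. For a.e.\ $s$, the
product of $B_k$ and the martingale $t\mapsto\E_tY(s)$ is of class (D), and their
bracket has integrable variation. Hence
\[
\E\big[(B_k(s)-1)Y(s)\big]=\E\int_0^{s\wedge\tau_k}\sigma(t)Z(s,t)dt
\le\hL\,\E\int_0^sX_k(t)|Z(s,t)|dt .
\]
Multiply \eqref{super} by $X_k(t)$ and integrate. We get
\begin{align*}
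\E\int_0^TX_kYdt-\E\int_0^TX_k(t)\cE(t,T)\psi(t)dt
&\ge\E\int_0^TY(s)\Big(K\int_0^sX_k(t)\cE(t,s)dt+B_k(s)-1\Big)ds\\
&\ge\E\int_0^T(X_k-1)Yds .
\end{align*}
Cancel the finite quantity $\E\int_0^TX_kYdt$, and let $k\to\infty$.
\end{proof}

We shall use the following properties of $w$, which are immediate from \eqref{w}.
It is nondecreasing in $x$, and
\begin{equation}\label{wprop}
1\le w(t,x)\le Ce^{Cx},\qquad w(t,x+c)\le C_cw(t,x)\quad(c\ge0).
\end{equation}

\begin{theorem}\label{nec}
Let $\varphi$ be a measurable process with $\|\varphi\|_w=\infty$. Then there is a
free term $\psi$, with $\psi(t)$ distributed as $|\varphi(t)|$ for a.e.\ $t$, such
that \eqref{eq} with generator \eqref{ext} has no solution in $\cM^1$.
\end{theorem}

\begin{proof}
For $0<t<T$, the variables
\[
N=\frac{W(T)}{\sqrt T},\qquad N_t=\frac{\hL W(t)+L(W(T)-W(t))}{\mu(t)}
\]
are standard normal. Let $Q(x)=\PP(N>x)$ and $f(t,x)=\varphi^*(t,Q(x))$. Both
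$f(t,N_t)$ and $f(t,N)$ have the law of $|\varphi(t)|$. Suppose that the equation
is solvable in $\cM^1$ for both of these free terms. We show that
$\|\varphi\|_w<\infty$.

Since $Y(t)\ge\E_t\psi(t)$, we have $\E\int_0^Tf(t,N)dt<\infty$. Moreover,
$\|\varphi\|_w=\E\int_0^Tf(t,N)w(t,\ell(Q(N)))dt$. The bound
$Q(x)\ge(2\pi)^{-1/2}e^{-(x+1)^2/2}$ for $x\ge0$ gives $\ell(Q(x))\le x^++C$ for
all $x$. By \eqref{wprop}, it therefore suffices to find $x_0\ge1$ such that
\begin{equation}\label{goal}
\E\int_0^Tf(t,N)w(t,N)1_{\{N\ge x_0\}}dt<\infty .
\end{equation}

{\it Step 1. The case $\hL\ne L$.} Apply Lemma \ref{low} with $\tau=T$ and
\[
B(t)=e^{\hL W(t)-\hL^2t/2},\qquad X(t)=B(t)+K\int_0^tB(r)\cE(r,t)dr .
\]
Put $D_r=B(r)\cE(r,T)=e^{\mu(r)N_r-\mu(r)^2/2}$. For either free term, we obtain
\[
\E\int_0^T\Big(D_t+K\int_0^tD_rdr\Big)\psi(t)dt<\infty .
\]
We have $\E[D_r|N]=e^{m(r)N-m(r)^2/2}$, where
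$m(r)=(\hL r+L(T-r))/\sqrt T\le\mu(r)$. Use the first summand with
$\psi(t)=f(t,N_t)$, and the second with $\psi(t)=f(t,N)$. This yields
\begin{equation}\label{two}
\E\int_0^Tf(t,N)\Big(e^{\mu(t)N}+\int_0^te^{m(r)N}dr\Big)dt<\infty .
\end{equation}
If $\hL>L$, this gives \eqref{goal}. If $\hL<L$, write $m(r)=L\sqrt T-cr$ with
$c>0$, and let $x\ge1$. When $tx\ge1$, we have
$\int_0^te^{m(r)x}dr\ge e^{-c}e^{L\sqrt Tx}/x$. When $tx<1$, we have
$e^{\mu(t)x}\ge e^{m(t)x}\ge e^{-c}e^{L\sqrt Tx}$. So \eqref{two} again gives
\eqref{goal}.

\medskip
{\it Step 2. The case $\hL=L$.} Let $(A,P)$ solve
\[
dA=P\,dt,\qquad dP=KLA\,(dW-L\,dt),\qquad A(0)=0,\quad P(0)=1,
\]
and let $\tau=T\wedge\inf\{t:P(t)=0\}$. Put $B=\cE(0,\cdot)P$ and
$X=\cE(0,\cdot)(P+KA)$. It\^o's formula gives $dB=LX\,dW$. For $t<\tau$ we have
$A,P\ge0$, and
\[
\int_0^tX(r)\cE(r,t)dr=\cE(0,t)\int_0^t(P+KA)dr\ge\cE(0,t)A(t).
\]
Thus \eqref{sub} holds, and Lemma \ref{low} gives
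\begin{equation}\label{res}
\E\int_0^\tau e^{L\sqrt TN}P(t)f(t,N)dt<\infty .
\end{equation}

The process $\beta(t)=1+W(t)-tW(T)/T$ is independent of $N$, and the event
$\Omega_0=\{0\le\beta\le2\text{ on }[0,T]\}$ has positive probability. Put
$v=N/\sqrt T-L$. Choose $x_0\ge1$ so large that $KLv-4K^2L^2>0$ when $N\ge x_0$.
We work on $\Omega_0\cap\{N\ge x_0\}$, and set $\nu=(KLv-4K^2L^2)^{1/2}$.

As $A$ is continuously differentiable, we may integrate by parts pathwise in the
equation for $P$. We find that $J=P-KL\beta A$ satisfies
\[
A'=J+KL\beta A,\qquad J'=(KLv-K^2L^2\beta^2)A-KL\beta J,\qquad J(0)=1 .
\]
As long as $J>0$, we have $A\ge0$ and hence $J'\ge-2KLJ$. So $J$ never vanishes,
$P\ge J>0$, and $\tau=T$. The functions $\tilde A=e^{2KLt}A$ and
$\tilde J=e^{2KLt}J$ satisfy $\tilde A'\ge\tilde J$ and
$\tilde J'\ge\nu^2\tilde A$. Iterating these inequalities gives
$\tilde J(t)\ge\cosh\nu t$. Since $\nu\ge T^{-1/4}\sqrt{KLN}-C$, we conclude that
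\[
e^{L\sqrt TN}P(t)\ge C^{-1}w(t,N)\qquad\text{on }\Omega_0\cap\{N\ge x_0\}.
\]
As $\Omega_0$ is independent of $N$, \eqref{res} implies \eqref{goal}.
\end{proof}

Combining Theorems \ref{main} and \ref{nec} gives the announced
characterization. We also express it as a moment condition.

\begin{corollary}\label{iff}
For a measurable process $\varphi$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\|\varphi\|_w<\infty$.
\item[\rm(ii)] Equation \eqref{eq} has an adapted M-solution for every $g$
satisfying {\rm(H1)} and every $\psi$ such that $|\psi(t)|$ has the law of
$|\varphi(t)|$ for a.e.\ $t$.
\end{itemize}
Both are implied by
\begin{equation}\label{orlicz}
\E\int_0^T|\varphi(t)|\,w\Big(t,\sqrt{2\ln(1+|\varphi(t)|)}\Big)dt<\infty,
\end{equation}
and both are equivalent to \eqref{orlicz} if $\sup_t\E|\varphi(t)|<\infty$.
\end{corollary}

\begin{proof}
Only the claims about \eqref{orlicz} remain. Choose $c>1$ with
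$w(t,x)\le Ce^{(c-1)x}$. The set on which $\varphi^*(t,u)\le u^{-1}e^{-c\ell(u)}$
contributes at most $C\int_0^1e^{-\ell(u)}u^{-1}du<\infty$ to $\|\varphi\|_w$. Off
this set, $2\ln(1+\varphi^*)\ge\ell^2-2c\ell$, so that
$\ell\le2c+\sqrt{2\ln(1+\varphi^*)}$. By \eqref{wprop}, \eqref{orlicz} implies (i).
Conversely, if $\sup_t\E|\varphi(t)|<\infty$, then $\varphi^*(t,u)\le C/u$. Hence
$\sqrt{2\ln(1+\varphi^*)}\le\ell+C$, and (i) implies \eqref{orlicz}.
\end{proof}

Let us compare this with BSDEs, taking $\psi(t)\equiv\xi$. If $L\ne\hL$, then
$w(t,x)\le Ce^{\Lambda\sqrt Tx}$. So \eqref{hutang} with $\mu=\Lambda\sqrt T$ is
sufficient, as in \cite{FH}. If $L=\hL$, integrating \eqref{w} in $t$ shows that
the exact condition is
\[
\E\Big[\frac{|\xi|}{\sqrt{1+x}}\exp\Big(L\sqrt T\,x+T^{3/4}\sqrt{KLx}\Big)\Big]<\infty,
\qquad x=\sqrt{2\ln(1+|\xi|)} .
\]
This is strictly stronger than \eqref{hutang} with $\mu=L\sqrt T$.

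\section{Higher Integrability.}

We finally ask when the solution inherits stronger integrability from the free
term. For $1<p,r<\infty$, let $\|\cdot\|_{p,r}$ be the norm of
$L^p(\Omega;L^r(0,T))$. Note that
$\|\psi\|_w\le C\int_0^T\|\psi(t)\|_{p\wedge r}dt\le C\|\psi\|_{p,r}$. For
$\alpha\in[0,1]$, we introduce the following hypothesis.

\medskip
\noindent{\bf(H2)$_\alpha$} With $\pi(y,z,\hat z)=|y|+|z|+|\hat z|^\alpha$, one has
$|g(t,s,v,\xi)|\le C(1+\pi(v)+\E\pi(\xi))$.

\medskip
We use the Burkholder--Davis--Gundy inequality in UMD function spaces, due to
Veraar--Yaroslavtsev \cite[Theorem 1.1]{VY}. For the space $L^r(0,T)$, it shows
that whenever $F$ and $(Y,Z)$ are related by \eqref{rep},
\begin{equation}\label{bdg}
\|(Y,Z)\|_{p,r}:=\|Y\|_{p,r}+\Big\|\Big(\int_0^T|Z(\cdot,s)|^2ds\Big)^{1/2}\Big\|_{p,r}
\le C_{p,r}\|F\|_{p,r}.
\end{equation}

\begin{theorem}\label{high}
Let $1<p,r<\infty$ and $\alpha\in[0,1]$. If $\alpha r\le2$, {\rm(H1)} and
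{\rm(H2)$_\alpha$} hold, and $\|\psi\|_{p,r}<\infty$, then the solution of Theorem
\ref{main} satisfies
\[
\|(Y,Z)\|_{p,r}\le C\big(1+\|\psi\|_{p,r}\big).
\]
If $\alpha r>2$ and $\hL>0$, there are $g$ satisfying {\rm(H1)} and
{\rm(H2)$_\alpha$}, and $\psi$ with $\|\psi\|_{p,r}<\infty$, for which
$\|Y\|_{p,r}=\infty$.
\end{theorem}

\begin{proof}
Let $\alpha r\le2$. Divide $[0,T)$ into intervals $I_j=[(j-1)h,jh)$,
$1\le j\le T/h$. For $(y,z)\in\cM$, put
\[
\zeta_j(t)=\Big(\int_0^T1_{I_j}(t\vee s)|z(t,s)|^2ds\Big)^{1/2},\qquad
e_j(y,z)=\|1_{I_j}y\|_{p,r}+\|\zeta_j\|_{p,r}.
\]
Suppose first that $\psi$ is bounded. Let $(Y,Z)=\Theta(y,z)$ and $F$ be as in
Proposition \ref{L2}. Let $f(t,s)$ be the drift there, extended by zero to $s<t$,
and put $F_j(t)=\psi(t)+\sum_{i\ge j}\int_{I_i}f(t,s)ds$. For $t\in I_j$ we have
$F(t)=F_j(t)$. For smaller $t$, the difference $F(t)-F_j(t)$ is
$\cF_{(j-1)h}$-measurable, so it does not affect $Z(t,s)$ for $s\in I_j$. Hence
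\eqref{bdg} gives $e_j(Y,Z)\le C\|F_j\|_{p,r}$.

By the inequalities of H\"older and Minkowski, we have pathwise
\begin{gather*}
\int_{I_i}|y(s)|ds\le h^{1-1/r}\|1_{I_i}y\|_{L^r},\qquad
\int_{I_i}1_{\{s\ge t\}}|z(t,s)|ds\le h^{1/2}\zeta_i(t),\\
\Big\|\int_{I_i}1_{\{s\ge\cdot\}}|z(s,\cdot)|^\alpha ds\Big\|_{L^r}
\le\int_{I_i}\Big(\int_0^s|z(s,t)|^{\alpha r}dt\Big)^{1/r}ds
\le Ch+Ch^{1-1/r}\|\zeta_i\|_{L^r}.
\end{gather*}
In the last step, $\alpha r\le2$ bounds the integrand by
$C\zeta_i(s)^\alpha\le C(1+\zeta_i(s))$. The terms of (H2)$_\alpha$ containing
expectations obey the same bounds in $\|\cdot\|_{p,r}$, because
$\|\E\xi(\cdot)\|_{L^r}\le\|\xi\|_{p,r}$. So for $h$ small, chosen independently
of $\psi$,
\[
e_j(Y,Z)\le C(1+\|\psi\|_{p,r})+\frac14\sum_{i\ge j}e_i(y,z).
\]
The norm $e=\sum_j2^je_j$ is equivalent to the norm in \eqref{bdg}, and
\[
e(\Theta(y,z))\le C(1+\|\psi\|_{p,r})+\frac12e(y,z).
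\]
Thus the iterates of $\Theta$ started at $0$ satisfy the asserted bound. They
converge to the solution in $\cM^2$, so the solution satisfies it by Fatou's lemma.
For general $\psi$, apply this to the truncations in Step 2 of the proof of
Theorem \ref{main}, and use Fatou's lemma again.

For $\alpha r>2$ we adapt \cite[Example 3.3]{SWY}. It suffices to treat $n=d=1$.
Take a deterministic $\theta\in L^2(0,T)$ that is not in $L^{\alpha r}(0,T/2)$. Put
$g(\hat z)=\hL((1+|\hat z|)^\alpha-1)$ and $\psi(t)=\int_0^T\theta\,dW$. Then
\[
Y(t)=\int_0^t\theta\,dW+(T-t)g(\theta(t)),\qquad Z(t,s)=\theta(s)
\]
is the solution in $\cM^2$. The free term is Gaussian and constant in $t$, while
almost no path of $Y$ lies in $L^r(0,T)$.
\end{proof}

The $L^q$ estimate of \cite[Theorem 3.2]{SWY} is the case $p=r=q$, $\alpha=2/q$.
For linear growth, the exponents treated in \cite{Wang} are $p=r<2$, and those in
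\cite{HT} are $r=2\le p$. Theorem \ref{high} shows that in this scale the growth in
$Z(s,t)$ restricts only the exponent in time.

\end{document}
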